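\documentclass[letterpaper,10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline{v}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step \##1. #2.}}

\title{A short proof of the non-linear Perron-Frobenius theorem for controlled positive linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Calvez, Gabriel and Gaubert: the maximal growth rate of a switched positive linear system in continuous time is an eigenvalue of the dynamic programming semigroup, and the associated eigenfunction solves an ergodic Hamilton-Jacobi equation. The eigenfunction is obtained from one weighted supremum over the time horizon, followed by Ascoli's theorem. The construction needs no contraction property, no fixed point theorem and no a priori bound on the rescaled flow. Irreducibility enters only afterwards, through a single positive matrix. A two-dimensional example shows that the eigenfunction need not be unique.
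\end{abstract}

\section{Introduction}

This note is concerned with the fastest exponential growth that a positive linear system can achieve by switching among a given family of matrices.

Let $\M$ be a nonempty compact set of $n\times n$ matrices. Each $m\in\M$ is assumed to be Metzler (its off-diagonal entries are nonnegative) and irreducible (the graph of its positive off-diagonal entries is strongly connected). Convexity of $\M$ will not be needed. We write $K=\R_+^n$, $K_0=K\setminus\{0\}$, $\un=(1,\dots,1)^T$ and $\S=\{y\in K:\la\un,y\ra=1\}$. Vectors and matrices are ordered entrywise, and $\|\cdot\|$ is the sup norm or the operator norm it induces.

The set of measurable controls $M:[0,t]\to\M$ is denoted by $L^\infty(0,t)$. The solution of
\[
\dot x_M(s)=M(s)x_M(s),\qquad x_M(0)=x,
\]
is written $x_M(s)=R(s,M)x$, and $R(s,M)$ is called a resolvent. The quantity to be maximized is the growth rate
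\begin{equation}\label{eq:growth}
\limsup_{t\to\infty}\frac1t\log\|x_M(t)\| .
\end{equation}
The following result is the main theorem of \cite{CGG}.

\begin{theorem}[Calvez, Gabriel, Gaubert]\label{thm:main}
There are a real number $\lambda=\lambda(\M)$ and a function $\ov:K\to\R_+$ with the following properties.

(i) The function $\ov$ is homogeneous of degree $1$, positive on $K_0$ and globally Lipschitz, and for all $t\ge0$ and $x\in K$,
\begin{equation}\label{eq:eigen}
e^{\lambda t}\,\ov(x)=\sup_{M\in L^\infty(0,t)}\ov(x_M(t)) .
\end{equation}

(ii) For every $x\in K_0$, the maximum of \eqref{eq:growth} over all controls exists and equals $\lambda$.

(iii) If \eqref{eq:eigen} holds for a pair $(\mu,g)$ in place of $(\lambda,\ov)$, where $g$ is homogeneous of degree $1$, positive on $K_0$ and locally bounded on $K$, then $\mu=\lambda$.

(iv) The function $\overline u=\log\ov$ is a viscosity solution of
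\begin{equation}\label{eq:HJ}
\lambda-H(Du(y),y)=0,\qquad y\in\S .
\end{equation}
More precisely, a continuous function $u$ on $\S$ is a viscosity solution of \eqref{eq:HJ} if and only if the homogeneous extension of $e^u$ to $K$ satisfies \eqref{eq:eigen}.
\end{theorem}

The definitions of $H$ and of viscosity solutions are recalled in Step \#5 of Section~\ref{sec:proof}.

\begin{corollary}[Ergodicity]\label{cor:ergodic}
If $g:K\to\R_+$ is continuous, homogeneous of degree $1$ and positive on $K_0$, then
\[
\frac1t\log\sup_{M\in L^\infty(0,t)}g(x_M(t))=\lambda+O(1/t)
\]
as $t\to\infty$, locally uniformly in $x\in K_0$.
\end{corollary}

The heart of the theorem is (i). The argument of \cite{CGG} shows that all the flows send $K$ uniformly into its interior, and deduces from the Birkhoff-Hopf theorem that they contract Hilbert's projective metric. A Lipschitz estimate in this metric then allows the authors to pass to the limit in a discounted Hamilton-Jacobi equation. Regularity up to the boundary of $\S$ is a separate step.

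A second approach comes from the theory of Barabanov norms \cite{Barabanov,Wirth}; see \cite[Section~2]{Breuillard} for a very concise account in discrete time. One first shows that $e^{-\lambda t}\sup_M\|R(t,M)\|$ is bounded below, by submultiplicativity, and bounded above, by irreducibility. One can then take the upper limit of $e^{-\lambda t}\sup_M\|x_M(t)\|$. The upper bound is the substantial point. For positive systems, Mason and Wirth \cite{MW} derive it from the Berger-Wang formula; see also Bui \cite{Bui} for bounds based on supermultiplicativity. Monotone Barabanov norms on a cone were obtained by Guglielmi and Protasov \cite{GP} in discrete time, and by Guglielmi, Laglia and Protasov \cite[Theorem~3]{GLP} in continuous time, under an irreducibility condition weaker than the one above. A third approach to such eigenproblems goes through fixed point theory in infinite dimension, as in \cite{MPN} or \cite[Section~2.2]{BM}.

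Our proof of (i) dispenses with the contraction, with both a priori bounds, and with fixed point theorems. We take the supremum of $e^{-\lambda t-\eps|t-\tau|}\|x_M(t)\|$ over the control and over the horizon $t$, for a suitable time $\tau$. The second factor of the weight is almost invariant under time shifts, so this supremum is almost an eigenfunction. The only fact used about $\lambda$ is its definition as an upper limit.

The closest antecedent of this construction is the work of M\"uller and Peperko \cite[Lemma~3.5 and Theorem~3.6]{MP}. They build approximate eigenvectors of a supremum preserving map as weighted suprema of an orbit. They treat bounded and unbounded orbits separately, and in the bounded case they use two-sided exponential weights, adjusted by an auxiliary lemma. Here we estimate ratios of weights instead of differences. This removes both the case distinction and the lemma, and it handles all times of the semigroup at once. Making a boundary term negligible by means of a slowly varying weight is also the idea behind Patterson's construction \cite{Patterson}.

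Statements (ii)--(iv) are obtained by classical arguments, which we give in full. Besides elementary facts on differential equations, we use only Ascoli's theorem and, for (iii), the existence of a positive eigenvector of a positive matrix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Steps \#1 to \#3 prove (i) and (ii). Steps \#4 and \#5 prove (iii) and (iv).

\step{1}{The semigroup and its growth rate}
Let $\kappa=\sup_{m\in\M}\|m\|$. The matrix $e^{\kappa t}R(t,M)$ is the resolvent of $M+\kappa I\ge0$. Picard iteration and Gronwall's lemma therefore give
\[
R(t,M)\ge e^{-\kappa t}I,\qquad \|R(t,M)\|\le e^{\kappa t}.
\]
For $f:K\to\R_+$, set
\[
T_tf(x)=\sup_{M\in L^\infty(0,t)}f(R(t,M)x),
\]
so that \eqref{eq:eigen} reads $T_t\ov=e^{\lambda t}\ov$. Concatenation of controls gives $T_sT_t=T_{s+t}$. Moreover $T_s$ commutes with arbitrary suprema and with multiplication by positive constants.

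Call a function $f:K\to\R_+$ a \emph{gauge} if it is a supremum of linear forms with nonnegative coefficients. A gauge is homogeneous of degree $1$, nondecreasing and subadditive. Since $x\le y+\|x-y\|\un$, it satisfies
\begin{equation}\label{eq:lip}
|f(x)-f(y)|\le f(\un)\,\|x-y\|\qquad(x,y\in K).
\end{equation}
The functions $v_t(x)=\sup_M\|R(t,M)x\|$ are gauges, and $T_sv_t=v_{t+s}$. We define
\[
\lambda=\limsup_{t\to\infty}\frac1t\log v_t(\un)\in[-\kappa,\kappa].
\]

\step{2}{Construction of the eigenfunction}
Let $0<\eps<1$. By the definition of $\lambda$, the function $e^{-(\lambda+\eps)t}v_t(\un)$ is bounded on $\R_+$, whereas $e^{-(\lambda-\eps)t}v_t(\un)$ exceeds $1/\eps$ at some time $t=\tau$. Put
\[
w_\eps=\sup_{t\ge0}\,h(t)\,v_t,\qquad h(t)=e^{-\lambda t+\eps\min(t,\,2\tau-t)} .
\]
The first fact shows that $w_\eps$ is finite, hence a gauge. The second shows that $w_\eps(\un)\ge1/\eps$.

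For every $s\ge0$ we have
\[
e^{-\lambda s}\,T_sw_\eps=\sup_{t\ge s}\,e^{-\lambda s}h(t-s)\,v_t .
\]
Compare this supremum with the one defining $w_\eps$. For $t\ge s$, the ratio of the two weights lies between $e^{-\eps s}$ and $e^{\eps s}$. The missing terms, those with $t<s$, satisfy $h(t)v_t(x)\le e^{(2\kappa+1)s}\|x\|$. Hence
\begin{equation}\label{eq:key}
\begin{aligned}
w_\eps(x)&\ge e^{-(\lambda+\eps)s}\,T_sw_\eps(x),\\
w_\eps(x)&\le e^{-(\lambda-\eps)s}\,T_sw_\eps(x)+e^{(2\kappa+1)s}\|x\| .
\end{aligned}
\end{equation}

By \eqref{eq:lip} and Ascoli's theorem, along some sequence $\eps\to0$ the functions $w_\eps/w_\eps(\un)$ converge uniformly on bounded subsets of $K$. The limit $\ov$ is homogeneous of degree $1$, nondecreasing and $1$-Lipschitz, and $\ov(\un)=1$. Divide \eqref{eq:key} by $w_\eps(\un)\ge1/\eps$ and pass to the limit. This is legitimate because $T_sf(x)$ depends only on the values of $f$ in the ball of radius $e^{\kappa s}\|x\|$. We obtain $\ov=e^{-\lambda s}T_s\ov$ for all $s\ge0$, which is \eqref{eq:eigen}.

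\step{3}{Positivity and optimal growth}
Fix one matrix $m\in\M$. Since it is irreducible, the smallest entry $\delta$ of
\[
E=e^m=e^{-\kappa}\sum_{k\ge0}\frac{(m+\kappa I)^k}{k!}
\]
is positive, and
\begin{equation}\label{eq:E}
Ex\ge\delta\|x\|\,\un\qquad(x\in K).
\end{equation}
Taking the constant control $m$ in \eqref{eq:eigen}, we get $e^\lambda\ov(x)\ge\ov(Ex)\ge\delta\|x\|$. Thus
\begin{equation}\label{eq:equiv}
\delta e^{-\lambda}\|x\|\le\ov(x)\le\|x\|,
\end{equation}
and (i) is proved.

By \eqref{eq:eigen} and \eqref{eq:equiv}, no trajectory has a growth rate larger than $\lambda$. Given $x\in K_0$, use \eqref{eq:eigen} to choose a control successively on the intervals $[k-1,k]$, $k\ge1$, such that $\ov(x_M(k))\ge e^{\lambda-2^{-k}}\ov(x_M(k-1))$. Then $\|x_M(k)\|\ge e^{\lambda k-1}\ov(x)$, which gives (ii).

Corollary~\ref{cor:ergodic} follows as well. Indeed $a\ov\le g\le A\ov$ for some constants $a,A>0$, whence $a\ov\le e^{-\lambda t}T_tg\le A\ov$.

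\step{4}{Uniqueness of $\lambda$}
Let $(\mu,g)$ be as in (iii). Homogeneity and local boundedness give $g\le C\|\cdot\|$. So $e^{\mu t}g(\un)\le Cv_t(\un)$, and $\mu\le\lambda$.

The function $g$ is not assumed to be bounded away from $0$ on $\S$. For the reverse inequality we therefore test it on periodic trajectories, multiplying by a positive matrix as in \cite{MW}. Given $t$ and $M$, the matrix $P=R(t,M)E$ has positive entries and is a resolvent at time $t+1$. By Perron's theorem, $Pz=\rho z$ for some $\rho>0$ and $z\in K$ with $\|z\|=1$. Then
\[
\rho\,g(z)=g(Pz)\le e^{\mu(t+1)}g(z),
\]
while $\rho=\|Pz\|\ge\delta\|R(t,M)\un\|$ by \eqref{eq:E}. Since $g(z)>0$, we conclude that $\delta v_t(\un)\le e^{\mu(t+1)}$, so $\lambda\le\mu$.

\step{5}{The Hamilton-Jacobi equation}
As in \cite{CGG}, let
\begin{gather*}
L(y,m)=\la\un,my\ra,\qquad b(y,m)=my-L(y,m)y,\\
H(p,y)=\sup_{m\in\M}\big(L(y,m)+\la p,b(y,m)\ra\big).
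\end{gather*}
We use the sign convention of dynamic programming for a maximization problem. A continuous function $u$ on $\S$ is a viscosity solution of \eqref{eq:HJ} if, for every $\phi\in C^1(\R^n)$, one has $H(D\phi(y),y)\ge\lambda$ at each local maximum point $y$ of $u-\phi$ in $\S$, and $H(D\phi(y),y)\le\lambda$ at each local minimum point. The two arguments below are the standard ones \cite{CL,BCD}.

For a trajectory starting at $y\in\S$, the projection $y_M=x_M/\la\un,x_M\ra$ stays in $\S$ and solves $\dot y_M=b(y_M,M)$. The derivative of $\log\la\un,x_M\ra$ is $L(y_M,M)$. So if $f$ is the homogeneous extension of $e^u$, then $\log(e^{-\lambda t}T_tf(y))$ equals
\[
U_tu(y):=\sup_M\Big\{\int_0^t\big(L(y_M,M)-\lambda\big)\,ds+u(y_M(t))\Big\}.
\]
The semigroup $U_t$ preserves order and commutes with the addition of constants, and $f$ satisfies \eqref{eq:eigen} if and only if $U_tu=u$ for all $t$. As $y_M(s)=y+O(s)$ uniformly in $M$, the chain rule gives, for $\phi\in C^1(\R^n)$,
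\begin{equation}\label{eq:gen}
\lim_{s\downarrow0}\frac{U_s\phi(y)-\phi(y)}{s}=H(D\phi(y),y)-\lambda .
\end{equation}

Assume that $U_tu=u$ for all $t$. If $u-\phi$ has a local maximum at $y$, then $U_s\phi(y)-\phi(y)\ge U_su(y)-u(y)=0$ for small $s$. At a local minimum the inequality is reversed. By \eqref{eq:gen}, $u$ is a viscosity solution. This applies to $\overline u$.

Conversely, let $u$ be a viscosity solution. The functions $b$ and $L$ are bounded and Lipschitz in $y\in\S$, uniformly in $m$. Hence $U_tu(y)$ is continuous in $(t,y)$ and, with $|\cdot|$ the Euclidean norm,
\begin{equation}\label{eq:Hlip}
|H(p,y)-H(p,z)|\le C(1+|p|)\,|y-z| .
\end{equation}
Fix a sign $\sigma=\pm1$ and $\eta,\theta>0$. For $\eps>0$, let $(t,y,z)$ maximize
\[
\Phi(t,y,z)=\sigma\big(U_tu(y)-u(z)\big)-\eta t-|y-z|^2/\eps
\]
over $[0,\theta]\times\S\times\S$. Comparison with $(t,y,y)$ gives $|y-z|^2/\eps\le|u(y)-u(z)|$. So, as $\eps\to0$, we have first $|y-z|\to0$ and then $|y-z|^2/\eps\to0$. Put $p=2\sigma(y-z)/\eps$. Maximality in $z$ and the viscosity property yield
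\[
\sigma\big(H(p,z)-\lambda\big)\le0 .
\]
Suppose that $t>0$, and let $\phi=\sigma|\cdot-z|^2/\eps$. For $0<s\le t$, maximality in $(t,y)$ gives
\[
\sigma(U_{t-s}u-\phi)\le\sigma\big(U_tu(y)-\phi(y)\big)-\eta s\quad\text{on }\S .
\]
Applying $U_s$, we see that the same constant bounds $\sigma(U_tu-U_s\phi)$. At the point $y$ this says $\eta s\le\sigma(U_s\phi(y)-\phi(y))$, so \eqref{eq:gen} gives
\[
\sigma\big(H(p,y)-\lambda\big)\ge\eta .
\]
For small $\eps$, the two inequalities on $H$ contradict \eqref{eq:Hlip}. Hence $t=0$ for small $\eps$, and $\max\Phi\le|u(y)-u(z)|\to0$. Evaluating $\Phi$ on the diagonal of $\S\times\S$, we get $\sigma(U_ru-u)\le\eta r$ for all $r\in[0,\theta]$. Since $\sigma$, $\eta$ and $\theta$ are arbitrary, $U_ru=u$ for all $r\ge0$. This proves (iv) and completes the proof of Theorem~\ref{thm:main}.\hfill$\blacksquare$

\section{Role of the assumptions}

\subsection{Weaker irreducibility conditions}

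Steps \#1 and \#2 produce a nonzero Lipschitz eigenfunction for every nonempty bounded set of Metzler matrices. It is asked in \cite{CGG} whether the hypotheses of Theorem~\ref{thm:main} can be weakened. As regards existence, this was answered in \cite{GLP}. The proof above gives the whole statement under the irreducibility condition of \cite{MW,GLP}, which for the orthant reads as follows.

\begin{proposition}
Let $\M$ be a nonempty bounded set of Metzler matrices. For $i\neq j$, draw an arc from $j$ to $i$ if $m_{ij}>0$ for some $m\in\M$. If this graph is strongly connected, then Theorem~\ref{thm:main} and Corollary~\ref{cor:ergodic} hold.
\end{proposition}

\begin{IEEEproof}
For each arc choose a matrix $m$ that realizes it, and let $Q$ be the product of the corresponding matrices $e^m$, in any order. Since $e^m\ge e^{-\kappa}(I+m+\kappa I)$, the nonnegative matrix $Q$ is irreducible with positive diagonal. So $Q^n$ has positive entries, and it is a resolvent at some time $t_0$. In Steps \#3 and \#4, take $E=Q^n$, with duration $t_0$ instead of $1$. Nothing else changes.
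\end{IEEEproof}

The construction also yields Barabanov's theorem \cite{Barabanov}. Let $\M$ be any nonempty bounded set of real matrices. In Steps \#1 and \#2, replace $K$ by $\R^n$, gauges by seminorms, and $f(\un)$ by $\max_{\|x\|\le1}f(x)$. The bounds $e^{-\kappa t}\|x\|\le v_t(x)\le e^{\kappa t}\|x\|$ still hold, by Gronwall's lemma. We obtain a nonzero seminorm satisfying \eqref{eq:eigen}. Its kernel is a proper subspace invariant under every $e^{tm}$, hence under $\M$. It is therefore a norm when the matrices of $\M$ share no nontrivial invariant subspace.

\subsection{The boundary of the simplex}

In Step \#5 the viscosity inequalities were required at all points of $\S$. For $u$ continuous on $\S$, it is equivalent to require them only in the relative interior. Indeed, let $\psi(y)=-\sum_i\log y_i$. The Metzler property gives
\[
\la D\psi(y),b(y,m)\ra\le nL(y,m)-\operatorname{tr}m\le C .
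\]
Let $y$ be a local maximum point of $u-\phi$, made strict by adding $|\cdot-y|^2$ to $\phi$. As $\eta\downarrow0$, the function $u-\phi-\eta\psi$ has interior local maximum points $y_\eta\to y$. There $\lambda\le H(D\phi(y_\eta),y_\eta)+C\eta$, and we pass to the limit. Minima are treated in the same way with $u-\phi+\eta\psi$.

\section{An example in dimension $2$}

The characterization (iv) is an equivalence between two equations. It cannot be strengthened to uniqueness of $\ov$ up to a scalar factor. Consider
\[
\M=\left\{m_\alpha=\begin{pmatrix}\alpha&4\\4&-\alpha\end{pmatrix}:\ \alpha\in[-3,3]\right\},
\]
and the forms $\ell_+(x)=2x_1+x_2$ and $\ell_-(x)=x_1+2x_2$. We have
\begin{align*}
\ell_+(m_\alpha x)&=5\ell_+(x)-(3-\alpha)(2x_1-x_2),\\
\ell_-(m_\alpha x)&=5\ell_-(x)-(3+\alpha)(2x_2-x_1).
\end{align*}
Let $g_\gamma=\max(\ell_+,\gamma\ell_-)$ with $\gamma\in[\frac45,\frac54]$. Where $g_\gamma=\ell_+$ we have $5\ell_+\ge4\ell_-$, that is, $2x_1\ge x_2$. Likewise $2x_2\ge x_1$ where $g_\gamma=\gamma\ell_-$. Along any trajectory, it follows that $\frac{d}{dt}g_\gamma(x_M)\le5g_\gamma(x_M)$ almost everywhere, so $T_tg_\gamma\le e^{5t}g_\gamma$. The constant controls $\alpha=\pm3$ give the opposite inequality. Thus $\lambda(\M)=5$ and every $g_\gamma$ is an eigenfunction. No two of them are proportional, since $g_\gamma(1,0)=2$ and $g_\gamma(0,1)=2\gamma$.

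Finally, positivity on $K_0$ cannot be dropped from (iii). For the singleton $\M=\{m_0\}$ we have $\lambda(\M)=4$, whereas $g(x)=|x_1-x_2|$ satisfies \eqref{eq:eigen} with exponent $-4$.

\end{document}
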